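\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{The nonlinear nonlocal obstacle problem\\ via a monotone quantity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korvenp\"a\"a, Kuusi and Palatucci proved that the obstacle problem for
operators of fractional $p$-Laplace type with measurable coefficients has a
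unique solution, which inherits boundedness, continuity and H\"older continuity
from the data, up to the boundary. We give a short self-contained proof. All the
regularity statements follow from one contraction inequality for a relaxed
supremum that incorporates the nonlocal tail. No Sobolev embedding, logarithmic
estimate or Harnack inequality is used. An example shows in which sense the
H\"older statement must be understood at the boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the obstacle problem for the operators
\begin{equation}\label{op}
\mathcal Lu(x)={\rm p.v.}\int_{\R^n}|u(x)-u(y)|^{p-2}\big(u(x)-u(y)\big)K(x,y)\dy,
\end{equation}
where $0<s<1<p<\infty$ and $K$ is a measurable kernel comparable to
$|x-y|^{-n-sp}$. For the fractional Laplacian, the regularity theory of this
problem goes back to \cite{Sil07,CSS08}. For the whole class \eqref{op}, the basic
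theorem is due to Korvenp\"a\"a, Kuusi and Palatucci \cite{KKP16}: a unique
solution exists, and it is bounded, continuous or H\"older continuous when the
data are, also at the boundary of a domain whose complement satisfies a measure
density condition.

Their proof builds on the Caccioppoli, supremum and H\"older estimates of
\cite{DKP16} and on the weak Harnack inequality of \cite{DKP14}. Contact points,
non-contact points and boundary points are handled by three different arguments,
the last of which needs a further logarithmic estimate. Cozzi \cite{Coz17},
developing an idea of Caffarelli, Chan and Vasseur \cite{CCV11}, later showed that
logarithmic estimates can be traded for an extra term in the Caccioppoli
inequality; see also Liao \cite{Lia24}, and \cite{APT22} for another alternative.
These are the most direct routes to H\"older continuity known to us. They start
from local boundedness, which is obtained by iterating a Sobolev inequality. They
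continue with a growth lemma in which a tail has to be small, and they end with an
induction on scales in which this smallness is recovered at each step. Finer
boundary results in terms of capacities \cite{KLL23,KLW26} rely on Moser iteration
and weak Harnack inequalities.

We replace this chain by a single inequality. For a function $v$ and a ball $B$,
consider the \emph{relaxed supremum}
\[
S(v;B)=\inf_k\bigg\{k+M\Big(\fint_B(v-k)_+^p\dx\Big)^{1/p}
+\eps\Tail\big((v-k)_+;B\big)\bigg\},
\]
where $M$ is large, $\eps$ is small, and $k$ runs over the levels above which $v$
is a subsolution in $B$. The expression in braces has the form of the bound in the
supremum estimate of \cite{DKP16}, but we do not use that estimate. We prove
directly that $S$ does not increase when the ball shrinks by a fixed factor
$\sigma$, and that
\begin{equation}\label{intro}
S(v;\sigma B)\le(1-\kappa)\,S(v;B)+\kappa\,\ell
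\end{equation}
if $\ell$ is one of these levels and $v\le\ell$ on a fixed portion of $B$
(Proposition~\ref{prop}). This has the following advantages.
\begin{itemize}
\item[--] Inequality \eqref{intro} requires neither boundedness of $v$ nor
smallness of a tail, so it can be iterated as it stands. Local boundedness is the
monotonicity of $S$ read at a Lebesgue point.
\item[--] Adding \eqref{intro} for the solution $u$ and for $-u$ gives the decay
of the oscillation. One takes for $\ell$ essentially a median of $u$ in the
interior, and an extremum of the exterior datum at the boundary. The contact set
plays no role.
\item[--] The proof of \eqref{intro} uses only the interaction between a level set
and its complement, together with the inequalities of H\"older and Chebyshev. It
is the same for all $s$ and $p$.
\end{itemize}

We recover the existence theorem \cite[Theorem 1]{KKP16} in
Theorem~\ref{thm:ex}, the bounds \cite[Theorems 2, 5]{KKP16} in
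Theorem~\ref{thm:bd}, the interior results \cite[Theorems 3, 4]{KKP16} in
Theorem~\ref{thm:int}, and the boundary and global results
\cite[Theorems 6--9]{KKP16} in Theorems~\ref{thm:bdry} and~\ref{thm:glob}. One
point needs care. The boundary argument of \cite{KKP16} estimates the oscillation
on balls centred on $\partial\Omega$, and so gives H\"older continuity \emph{at}
boundary points. We prove this under the same hypotheses. We also bound the
H\"older seminorm \emph{near} the boundary when the obstacle is uniformly H\"older
continuous. If the obstacle is only locally H\"older continuous in $\Omega$, as in
the wording of \cite[Theorem 8]{KKP16}, such a bound is false
(Example~\ref{ex}).

Several ingredients are borrowed. Lemma~\ref{lem:en} is a reduced form of the
energy inequality of \cite{CCV11,Coz17,Lia24}, and its use in Step~3 of
Lemma~\ref{lem:step} follows those papers. The lower bound for the kernel outside
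a small set, in Step~2, is the observation behind the Savin--Valdinoci proof of
the fractional Sobolev inequality, see \cite[Section 6]{DPV12}. Raising a level by
a multiple of an excess along shrinking balls is a variant of De Giorgi's method
due to Kilpel\"ainen and Mal\'y \cite{KM94}. Excesses that include a tail appear in
\cite{KMS15}, and infima over levels of the above type are familiar in
optimization \cite{RU00}. What we have not found elsewhere is the use of $S$ as a
monotone quantity, and inequality \eqref{intro}. Our argument is purely nonlocal:
unlike that of \cite{Coz17}, it gives no uniformity as $s\to1$.

Section~\ref{sec:pre} contains the notation. Section~\ref{sec:obs} deals with
existence and with the energy inequality. The relaxed supremum and the interior
estimates are the subject of Section~\ref{sec:int}, and the boundary is treated in
Section~\ref{sec:bdry}.

\section{Preliminaries}\label{sec:pre}

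Throughout, $K$ is measurable and, for some $\Lambda\ge1$,
\begin{equation}\label{K}
K(x,y)=K(y,x),\qquad \Lambda^{-1}\le K(x,y)|x-y|^{n+sp}\le\Lambda
\quad\text{for a.e. }x,y\in\R^n.
\end{equation}
Symmetry costs nothing, since the weak formulation only sees the symmetric part of
$K$. The letter $c$ denotes positive constants depending only on $n,s,p,\Lambda$,
unless stated otherwise. Suprema, infima and oscillations of functions on sets are
essential ones, and $\sup\emptyset=-\infty$. For $B=B_r(x_0)$ we write
$\sigma B=B_{\sigma r}(x_0)$ and, with the tail of \cite{DKP16},
\[
\|f\|_B:=\Big(\fint_B|f|^p\dx\Big)^{1/p},\qquad
\Tail(f;B):=\Big(r^{sp}\int_{\R^n\setminus B}
\frac{|f(x)|^{p-1}}{|x-x_0|^{n+sp}}\dx\Big)^{1/(p-1)}.
\]
The space $L^{p-1}_{sp}(\R^n)$ consists of the functions $f$ for which
$|f|^{p-1}(1+|x|)^{-n-sp}$ is integrable. If $x\in\frac12B$, then
$|y-x|\ge|y-x_0|/2$ for $y\notin B$. Together with H\"older's inequality on $B$,
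this gives
\begin{equation}\label{centre}
\|f\|_{B_{r/2}(x)}\le c\|f\|_B,\qquad
\Tail(f;B_{r/2}(x))\le c\|f\|_B+c\Tail(f;B).
\end{equation}
We put $Df(x,y):=f(x)-f(y)$ and
\[
\E(v,\varphi):=\int_{\R^n}\int_{\R^n}|Dv|^{p-2}Dv\,D\varphi\,K\dx\dy .
\]

Let $\Omega\Subset\Omega'$ be bounded open sets. Let $X$ be the reflexive space of
those $\varphi\in W^{s,p}(\Omega')$ that vanish a.e.\ in $\R^n\setminus\Omega$.
Since $|\Omega'\setminus\Omega|>0$, the Gagliardo seminorm
$\|\varphi\|_X:=[\varphi]_{W^{s,p}(\Omega')}$ controls $\|\varphi\|_{L^p}$, and we
use it as the norm. For $v\in W^{s,p}(\Omega')\cap L^{p-1}_{sp}(\R^n)$ and
$\varphi\in X$,
\begin{equation}\label{conv}
\iint|Dv|^{p-1}|D\varphi|K\dx\dy\le C_v\|\varphi\|_X,\qquad
\iint|D\varphi|^pK\dx\dy\le C\|\varphi\|_X^p .
\end{equation}
Indeed, on $\Omega'\times\Omega'$ one applies H\"older's inequality, while
$K(x,y)\le C(1+|y|)^{-n-sp}$ for $x\in\Omega$ and $y\notin\Omega'$. In particular,
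$\E(v,\varphi)$ converges absolutely.

\section{The obstacle problem}\label{sec:obs}

Given $h:\R^n\to[-\infty,\infty)$ and
$g\in W^{s,p}(\Omega')\cap L^{p-1}_{sp}(\R^n)$, let
\[
\K:=\big\{v\in W^{s,p}(\Omega'):\ v\ge h\text{ a.e.\ in }\Omega,\
v=g\text{ a.e.\ in }\R^n\setminus\Omega\big\}.
\]
As in \cite{KKP16}, we assume that $\K\ne\emptyset$, and we call $u\in\K$ a
\emph{solution to the obstacle problem} if
\begin{equation}\label{vi}
\E(u,v-u)\ge0\qquad\text{for all }v\in\K.
\end{equation}

\subsection{Existence of solutions}

\begin{theorem}\label{thm:ex}
The obstacle problem has exactly one solution $u$. It is a weak supersolution in
$\Omega$, that is, $\E(u,\eta)\ge0$ for all nonnegative
$\eta\in C_0^\infty(\Omega)$.
\end{theorem}

\begin{proof}
The energy of $g$ may be infinite, so we subtract it under the integral sign:
\[
F(\varphi):=\frac1p\iint\big(|Dg+D\varphi|^p-|Dg|^p\big)K\dx\dy,\qquad\varphi\in X.
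\]
By \eqref{conv} and $\big||a+b|^p-|a|^p\big|\le c|a|^{p-1}|b|+c|b|^p$, the
functional $F$ is bounded on bounded sets. It is strictly convex, and hence
continuous. Using $|a+b|^p\ge2^{1-p}|b|^p-|a|^p$ on $\Omega'\times\Omega'$ and
$|a+b|^p-|a|^p\ge-p|a|^{p-1}|b|$ elsewhere, we get
$F(\varphi)\ge C^{-1}\|\varphi\|_X^p-C\|\varphi\|_X-C$. So $F$ has a unique
minimizer on the closed convex set $\K-g\subset X$. By dominated convergence, the
derivative of $F$ at $u-g$ in the direction $\varphi$ is $\E(u,\varphi)$. By
convexity, $u-g$ is therefore a minimizer if and only if \eqref{vi} holds. For the
last claim take $v=u+\eta$.
\end{proof}

From now on $u$ denotes this solution.

\subsection{An energy inequality}

\begin{definition}
Let $B$ be a ball and $v\in W^{s,p}(B)\cap L^{p-1}_{sp}(\R^n)$. A level $k\in\R$
is \emph{admissible} for $v$ in $B$ if $\E\big(v,\phi^p(v-k')_+\big)\le0$ for all
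$k'\ge k$ and all Lipschitz functions $\phi:\R^n\to[0,1]$ with compact support
in $B$.
\end{definition}

Admissibility passes to higher levels and to smaller balls. The next lemma is the
only place where \eqref{vi} enters the regularity proof.

\begin{lemma}\label{lem:adm}
Let $B\subset\Omega'$ be a ball and $k\in\R$. If $k\ge\sup_{B\cap\Omega}h$ and
$k\ge\sup_{B\setminus\Omega}g$, then $k$ is admissible for $u$ in $B$. If
$k\ge\sup_{B\setminus\Omega}(-g)$, then $k$ is admissible for $-u$ in $B$.
\end{lemma}

\begin{proof}
Let $k'\ge k$. In the first case $u-\phi^p(u-k')_+$ belongs to $\K$: it equals $g$
outside $\Omega$, and it is at least $\min\{u,k'\}\ge h$ in $B\cap\Omega$. In the
second case $u+\phi^p(-u-k')_+$ belongs to $\K$. Insert these functions
in \eqref{vi}.
\end{proof}

\begin{lemma}\label{lem:en}
Let $k$ be admissible for $v$ in $B_1=B_1(0)$, and let $w=(v-k)_+$. Then
\begin{equation}\label{en}
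\int_{B_{1/2}}\int_{\{v\le k\}}
\frac{w(x)\,(v(x)-v(y))_+^{p-1}}{|x-y|^{n+sp}}\dy\dx
\le c\int_{B_1}w^p\dx+c\Tail(w;B_1)^{p-1}\int_{B_1}w\dx .
\end{equation}
\end{lemma}

\begin{proof}
Take $\phi$ with $\phi=1$ in $B_{1/2}$, $\phi=0$ outside $B_{3/4}$ and
$|\nabla\phi|\le4$, and put $\varphi=\phi^pw$. By symmetry,
\[
\iint_{\{v(x)>v(y)\}}\big(v(x)-v(y)\big)^{p-1}\big(\varphi(x)-\varphi(y)\big)
K\dx\dy\le0.
\]
If $v(y)\le k$, then $\varphi(y)=0$. Hence the integral of the positive part of
the integrand is at least $\Lambda^{-1}$ times the left side of \eqref{en}, and it
remains to bound the negative part.

Where the integrand is negative we have $\varphi(y)>\varphi(x)$. This forces
$y\in B_{3/4}$, $w(x)>w(y)>0$ and $\phi(y)>\phi(x)$. We must thus integrate
$ab^{\,p-1}K$, where $a:=\varphi(y)-\varphi(x)>0$ and $b:=w(x)-w(y)>0$.

For $x\notin B_1$ we use $ab^{\,p-1}\le w(y)w(x)^{p-1}$ and $|x-y|\ge|x|/4$, which
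gives the last term in \eqref{en}. For $x\in B_1$ put
$\tau:=p\,w(x)(\phi(y)-\phi(x))$ and note that
\[
a+b\,\phi(y)^p=w(x)\big(\phi(y)^p-\phi(x)^p\big)\le\tau\,\phi(y)^{p-1}.
\]
So $a\le\tau\phi(y)^{p-1}$ and $b\le\tau/\phi(y)$, whence
$ab^{\,p-1}\le\tau^p\le c\,w(x)^p|x-y|^p$. Since
$\int_{B_1}|x-y|^{p-n-sp}\dy\le c$, this gives the first term on the right
of \eqref{en}.
\end{proof}

\section{Interior regularity}\label{sec:int}

\subsection{The relaxed supremum}

Let $\gamma:=n(p-1)/(sp^2)$. Given $\eps\in(0,1)$ and $c_0\ge2$, we set
$M:=c_0\eps^{-\gamma}$ and
\begin{align*}
N(f;B)&:=M\|f\|_B+\eps\Tail(f;B),\\
S(v;B)&:=\inf\big\{k+N\big((v-k)_+;B\big):\ k\text{ is admissible for $v$ in }B\big\}.
\end{align*}
For every $k$, H\"older's inequality gives
\begin{equation}\label{mean}
\fint_Bv\dx\le k+M^{-1}N\big((v-k)_+;B\big),\qquad\text{and so}\qquad
\fint_Bv\dx\le S(v;B).
\end{equation}

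\begin{lemma}\label{lem:step}
There are $\sigma,\eps_0\in(0,\frac12]$ and $c_0\ge2$, depending only on
$n,s,p,\Lambda$, such that the following holds for $0<\eps\le\eps_0$. Let $k$ be
admissible for $v$ in $B$, let $e>0$, and suppose that $N((v-k)_+;B)\le e$.
\begin{itemize}
\item[\rm(i)] We have $S(v;\sigma B)\le k+\frac34e$.
\item[\rm(ii)] For each $\delta\in(0,1)$ there is
$A=A(n,s,p,\Lambda,\eps,\delta)\ge1$ with the following property. If some level
$\ell\le k-Ae$ is admissible for $v$ in $B$ and
$|B\cap\{v\le\ell\}|\ge\delta|B|$, then $S(v;\sigma B)\le k-\frac14e$.
\end{itemize}
\end{lemma}

\begin{proof}
For $B=B_r(x_0)$, replace $v$ by $(v(x_0+r\,\cdot)-k)/e$ and $K$ by
$r^{n+sp}K(x_0+r\,\cdot,x_0+r\,\cdot)$, which again satisfies \eqref{K}. We may
thus assume that $B=B_1$, $k=0$ and $e=1$, so that
\[
\|v_+\|_{B_1}\le1/M,\qquad\Tail(v_+;B_1)\le1/\eps .
\]
We shall use the levels $\frac12$ and $-\frac12$ in the definition of
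$S(v;B_\sigma)$. Put $w=(v-\frac12)_+$ and $z=(v+\frac12)_+$. The constants $c$
below do not depend on $\sigma,\eps,c_0$.

\emph{Step 1: the tails.} We have $w\le z\le v_++\frac12$. Splitting the tail of
$v_+$ at $|x|=1$, we find
\[
\Tail(z;B_\sigma)^{p-1}\le c\big(1+\sigma^{-n}M^{1-p}+\sigma^{sp}\eps^{1-p}\big).
\]
We fix $\sigma$ and $\eps_0$ small, and then take $c_0$ large. As $M\ge c_0$, this
gives
\begin{equation}\label{s1}
\eps\Tail(w;B_\sigma)\le\eps\Tail(z;B_\sigma)
\le c\big(\eps_0+\sigma^{-\frac n{p-1}}c_0^{-1}+\sigma^{\frac{sp}{p-1}}\big)
\le\tfrac18 .
\end{equation}

\emph{Step 2: the level $\frac12$.} Define $\rho$ by $\rho^n=2(2/M)^p$. Then
$\rho\le\frac12$ if $c_0$ is large, and by Chebyshev's inequality
$|B_1\cap\{v>\frac12\}|\le\frac12|B_\rho|$. So, for each $x\in B_{1/2}$, we have
$v\le\frac12$ on at least half of $B_\rho(x)$. The left side of \eqref{en} at the
level $\frac12$ is therefore at least $c^{-1}\rho^{-sp}\int_{B_{1/2}}w^p\dx$. Since
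$w\le v_+$ and $w\le2^{p-1}v_+^p$, the right side is at most
$c\,\eps^{1-p}M^{-p}$. Hence, by the choice of $\gamma$ and for $c_0$ large,
\begin{equation}\label{s2}
M^p\|w\|_{B_\sigma}^p\le c\,\sigma^{-n}\rho^{sp}\eps^{1-p}
\le c\,\sigma^{-n}c_0^{-sp^2/n}\le16^{-p}.
\end{equation}
This fixes $c_0$. By \eqref{s1} and \eqref{s2},
$S(v;B_\sigma)\le\frac12+\frac1{16}+\frac18<\frac34$, which is (i).

\emph{Step 3: the level $-\frac12$.} In the situation of (ii) this level is
admissible, because $\ell\le-A\le-1$. If $z(x)>0$ and $v(y)\le\ell$, then
$v(x)-v(y)\ge A/2$. Restricting the inner integral in \eqref{en} to
$B_1\cap\{v\le\ell\}$, and using $z\le v_++\frac12$ on the right, we get
\[
\delta A^{p-1}\int_{B_{1/2}}z\dx\le c\,\eps^{1-p}.
\]
Now $z=w+\min\{z,1\}$ and $\min\{z,1\}^p\le z$. So \eqref{s2} yields
\[
M\|z\|_{B_\sigma}\le\tfrac1{16}
+M\big(c\,\sigma^{-n}\eps^{1-p}\delta^{-1}A^{1-p}\big)^{1/p}\le\tfrac18
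\]
for $A$ large. With \eqref{s1} we obtain
$S(v;B_\sigma)\le-\frac12+\frac18+\frac18=-\frac14$.
\end{proof}

We keep these values of $\sigma,\eps_0,c_0$ for the rest of the paper.

\begin{proposition}\label{prop}
Let $0<\eps\le\eps_0$ and $v\in W^{s,p}(B)\cap L^{p-1}_{sp}(\R^n)$. Then
\begin{equation}\label{mono}
S(v;\sigma B)\le S(v;B).
\end{equation}
If $\ell$ is admissible for $v$ in $B$ and $|B\cap\{v\le\ell\}|\ge\delta|B|$, then
\begin{equation}\label{contr}
S(v;\sigma B)\le(1-\kappa)\,S(v;B)+\kappa\,\ell,\qquad\kappa:=\frac1{4(A+1)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $k$ be admissible and $e>N((v-k)_+;B)$. The infimum of $k+e$ over such pairs
is $S(v;B)$, so \eqref{mono} follows from Lemma~\ref{lem:step}(i). For
\eqref{contr}, put $e':=(k+e-\ell)/(A+1)$. If $e'\le e$, apply part (i). If
$e'>e$, then $k-\ell\ge Ae'$, and part (ii) applies with $e'$ in place of $e$. In
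both cases
\[
S(v;\sigma B)\le k+e-\tfrac14e'=(1-\kappa)(k+e)+\kappa\,\ell.\qedhere
\]
\end{proof}

\subsection{Boundedness}

Let $k$ be admissible for $v$ in $B$. Let $x\in B$ be a Lebesgue point of $v$, and
$B'=B_\rho(x)\subset B$. By \eqref{mean} and \eqref{mono}, the average of $v$ over
$\sigma^jB'$ is at most $S(v;B')$ for every $j$. Thus
\begin{equation}\label{point}
v(x)\le k+N\big((v-k)_+;B_\rho(x)\big).
\end{equation}
By \eqref{centre} and $\eps\le M$, there is therefore $c_1=c_1(n,s,p)\ge1$ such
that
\begin{equation}\label{sup}
\sup_{\frac12B}v\le k+c_1N\big((v-k)_+;B\big).
\end{equation}
This is all the boundedness that we need later. For completeness, we deduce the
form given in \cite{KKP16}, with a lower exponent, by a standard weighted
absorption.

\begin{theorem}\label{thm:bd}
Let $B\subset\Omega'$ be a ball, and let $m\in\R$ satisfy
$m\ge\sup_{B\cap\Omega}h$ and $m\ge\sup_{B\setminus\Omega}g$. Then $w=(u-m)_+$
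satisfies
\[
\sup_{\frac12B}w\le\theta\Tail(w;\tfrac12B)
+c\,\theta^{-\gamma p/t}\Big(\fint_Bw^t\dx\Big)^{1/t}
\]
for all $\theta\in(0,1]$ and $t\in(0,p)$, with $c=c(n,s,p,\Lambda,t)$. The same is
true for $w=(-u-m)_+$ if $m\ge\sup_{B\setminus\Omega}(-g)$.
\end{theorem}

\begin{proof}
The level $m$ is admissible by Lemma~\ref{lem:adm}. Rescale to $B=B_1$, and put
\[
I=\Big(\fint_{B_1}w^t\dx\Big)^{1/t},\quad T=\Tail(w;B_{1/2}),\quad
q=\max\Big\{\frac nt,\frac n{p-1}\Big\},\quad
Q=\sup_{x\in B_{3/4}}\big(\tfrac34-|x|\big)^qw(x).
\]
Applying \eqref{sup} in balls of radius $\frac14$ shows that $Q<\infty$. Let
$x\in B_{3/4}$ and $\rho=\frac12(\frac34-|x|)$. We have $w\le\rho^{-q}Q$ in
$B_\rho(x)$ and $w\le4^qQ$ in $B_{1/2}$. Also, $|y-x|\ge\rho|y|/2$ for
$y\notin B_\rho(x)$. Hence
\[
\|w\|_{B_\rho(x)}\le\rho^{-q}Q^{1-t/p}I^{t/p},\qquad
\Tail(w;B_\rho(x))\le c\,\rho^{-q}(Q+T).
\]
By \eqref{point}, $Q\le cMQ^{1-t/p}I^{t/p}+c\,\eps(Q+T)$. For $\eps$ small,
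Young's inequality gives $Q\le c\,\eps T+cM^{p/t}I$. It remains to choose $\eps$
as a small multiple of $\theta$.
\end{proof}

\subsection{Continuity}

From now on $\eps=\eps_0$. For a ball $B\subset\Omega'$ let
\[
\Phi(B):=S(u;B)+S(-u;B).
\]
This quantity is nonnegative by \eqref{mean}, and it controls the oscillation:
\begin{equation}\label{osc}
\osc_{\frac12B}u\le2c_1\Phi(B).
\end{equation}
To see this, let $k^\pm$ be admissible for $\pm u$ in $B$, and put
$k=k^++k^-$ and $N=N((u-k^+)_+;B)+N((-u-k^-)_+;B)$. Adding the first inequality of
\eqref{mean} for $u$ and for $-u$ gives $k+N/2\ge0$. So \eqref{sup} yields
$\osc_{\frac12B}u\le k+c_1N\le2c_1(k+N)$, and we take the infimum over $k^\pm$.

The next lemma serves both in the interior and at the boundary. We write
$B_t=B_t(x_0)$.

\begin{lemma}\label{lem:iter}
Let $B_r\subset\Omega'$, $\delta\in(0,\frac12]$ and $\omega:(0,r]\to[0,\infty]$.
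Suppose that for each radius $t=\sigma^jr$, $j\ge0$, such that $\omega(t)<\infty$,
with at most one exception, there are levels $\ell^\pm$ admissible for $\pm u$ in
$B_t$ with
\begin{equation}\label{levels}
|B_t\cap\{\pm u\le\ell^\pm\}|\ge\delta|B_t|,\qquad\ell^++\ell^-\le\omega(t).
\end{equation}
Then there is $\alpha=\alpha(n,s,p,\Lambda,\delta)\in(0,1)$ such that, for
$0<\rho\le r/2$,
\[
\osc_{B_\rho}u\le c\Big(\frac\rho r\Big)^\alpha\Phi(B_r)
+c\sup_{\rho\le t\le r}\Big(\frac\rho t\Big)^\alpha\omega(t).
\]
\end{lemma}

\begin{proof}
Define $\alpha$ by $\sigma^\alpha=1-\kappa/2$, so that $\sigma^{-\alpha}\le2$. Put
$r_j=\sigma^jr$ and $\Phi_j=\Phi(B_{r_j})$. Adding \eqref{contr} for $u$ and for
$-u$ gives
\[
\Phi_{j+1}\le(1-\kappa)\Phi_j+\kappa\,\omega(r_j)
\le\max\{\sigma^\alpha\Phi_j,\,2\omega(r_j)\}.
\]
At the exceptional radius we still have $\Phi_{j+1}\le\Phi_j$, by \eqref{mono}.
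Therefore
\[
r_j^{-\alpha}\Phi_j\le2r^{-\alpha}\Phi_0+8\max_{0\le i\le j}r_i^{-\alpha}\omega(r_i).
\]
Choose $j$ with $r_{j+1}<2\rho\le r_j$ and apply \eqref{osc} in $B_{r_j}$.
\end{proof}

Let $\omega_h(t):=\osc_{B_t}h$, with $\omega_h(t):=0$ if $h=-\infty$ a.e.\ in $B_t$.

\begin{theorem}\label{thm:int}
Let $B_r=B_r(x_0)\subset\Omega$, $a\in\R$ and $\omega=\omega_h$. Then, for
$0<\rho\le r/2$,
\begin{equation}\label{main}
\osc_{B_\rho}u\le c\Big(\frac\rho r\Big)^\alpha
\Big(\|u-a\|_{B_r}+\Tail(u-a;B_r)\Big)
+c\sup_{\rho\le t\le r}\Big(\frac\rho t\Big)^\alpha\omega(t),
\end{equation}
where $\alpha\in(0,1)$ and $c$ depend only on $n,s,p,\Lambda$. If $h$ is
continuous, or locally H\"older continuous, in $\Omega$, then so is $u$.
\end{theorem}

\begin{proof}
Let $t\le r$, and let $\mu$ be a median of $u$ in $B_t$. Since $h\le u$, we have
$h\le\mu$ a.e.\ on a set of positive measure, and so
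$\sup_{B_t}h\le\mu+\omega_h(t)$. By Lemma~\ref{lem:adm}, the levels
\begin{equation}\label{median}
\ell^+=\mu+\omega_h(t),\qquad\ell^-=-\mu
\end{equation}
are admissible, and they satisfy \eqref{levels} with $\delta=\frac12$. To bound
$\Phi(B_r)$, use the levels $k^-=-a$ and $k^+=\max\{a,\sup_{B_r}h\}$. As
$\sup_{B_r}h\le\omega_h(r)+\fint_{B_r}u\dx$, they give
$\Phi(B_r)\le\omega_h(r)+3N(|u-a|;B_r)$. Now Lemma~\ref{lem:iter}
yields \eqref{main}.

If $\omega$ is bounded and $\omega(t)\to0$ as $t\to0$, then the right side of
\eqref{main} tends to $0$ with $\rho$; to see this, split the supremum at
$t=\sqrt{\rho r}$. If $\omega(t)\le Ct^\beta$, the right side is
$O(\rho^{\min\{\alpha,\beta\}})$, locally uniformly in $x_0$. Both claims follow
for the representative $u(x)=\lim_{\rho\to0}\fint_{B_\rho(x)}u\dy$. A continuous
$h$ may even take the value $-\infty$: by \eqref{sup}, $\inf_Bu$ is finite on
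small balls $B$, and raising $h$ to $\max\{h,\inf_Bu\}$ in $B$ does not change the
solution.
\end{proof}

For $\rho\le r/4$, the supremum in \eqref{main} is at most
$c\int_\rho^r(\rho/t)^\alpha\omega_h(4t)\,{\rm d}t/t$, because $\omega_h$ is
nondecreasing. So the choice $a=h(x_0)$ gives the estimate of
\cite[Theorem 3]{KKP16}.

\section{Boundary regularity}\label{sec:bdry}

Boundedness near $\partial\Omega$ is already contained in Theorem~\ref{thm:bd}.
For continuity we make the two assumptions of \cite{KKP16}. The first is that
$g\in\K$, that is, $h\le g$ a.e.\ in $\Omega$. The second is that, for some
$\delta_\Omega\in(0,1)$ and $r_0>0$,
\begin{equation}\label{dens}
|B_t(\xi)\setminus\Omega|\ge\delta_\Omega|B_t(\xi)|\qquad
\text{for all }\xi\in\partial\Omega\text{ and }0<t<r_0.
\end{equation}

\begin{theorem}\label{thm:bdry}
Assume $g\in\K$ and \eqref{dens}. Let $x_0\in\overline\Omega$ and
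$d=\dist(x_0,\partial\Omega)$. Let $d<r\le r_0$ be such that
$B_r=B_r(x_0)\subset\Omega'$, and let $a\in\R$ lie between $\inf_{B_r}g$ and
$\sup_{B_r}g$. Then \eqref{main} holds for $0<\rho\le r/2$ with
\[
\omega(t)=\omega_h(t)\quad\text{for }t\le d,\qquad
\omega(t)=\osc_{B_t}g\quad\text{for }t>d,
\]
where $\alpha$ now depends also on $\delta_\Omega$. In particular, if $g$ is
continuous, or H\"older continuous, at a point $x_0\in\partial\Omega$, then so
is $u$.
\end{theorem}

\begin{proof}
We check \eqref{levels} with $\delta=2^{-n}\delta_\Omega$. For $t\le d$ we use the
levels \eqref{median}. For $t>d$ we use $\ell^\pm=\sup_{B_t}(\pm g)$, which are
admissible by Lemma~\ref{lem:adm} because $h\le g$. Their sum is $\omega(t)$, and
$\pm u\le\ell^\pm$ in $B_t\setminus\Omega$. If $t\ge2d$, then $B_t$ contains
$B_{t/2}(\xi)$, where $\xi$ is a nearest boundary point to $x_0$, and so
$|B_t\setminus\Omega|\ge\delta|B_t|$. Since $\sigma\le\frac12$, at most one radius
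$\sigma^jr$ lies in the remaining interval $(d,2d)$. Finally, the levels
$\sup_{B_r}(\pm g)$ give $\Phi(B_r)\le\omega(r)+2N(|u-a|;B_r)$. Apply
Lemma~\ref{lem:iter}. The last claim is the case $d=0$.
\end{proof}

Note that \eqref{dens} was used only at the point $\xi$, so the result is local.

\subsection{H\"older continuity up to the boundary}

\begin{theorem}\label{thm:glob}
Assume $g\in\K$ and \eqref{dens}.
\begin{itemize}
\item[\rm(a)] If $g$ is continuous in $\Omega'$ and $h$ is continuous in $\Omega$,
then $u$ is continuous in $\Omega'$.
\item[\rm(b)] Let $g$ be locally H\"older continuous in $\Omega'$, and let $h$ be
locally H\"older continuous in $\Omega$ or identically $-\infty$. Then $u$ is
locally H\"older continuous in $\Omega'\setminus\partial\Omega$. Moreover, there
are $C,\beta,\rho_0>0$ such that
\begin{equation}\label{hol}
|u(x)-u(x_0)|\le C|x-x_0|^\beta\qquad
\text{for all }x_0\in\partial\Omega\text{ and }x\in B_{\rho_0}(x_0).
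\end{equation}
\item[\rm(c)] Suppose in addition that, for some $C',\beta'>0$, we have
$\omega_h(t)\le C't^{\beta'}$ on all balls $B_t\subset\Omega$. This holds if $h$ is
H\"older continuous in $\Omega$ or identically $-\infty$. Then $u$ is locally
H\"older continuous in the whole of $\Omega'$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (a), $\osc_{B_\rho(x_0)}u\to0$ as $\rho\to0$ at every $x_0\in\Omega'$. This
follows from Theorem~\ref{thm:int} in $\Omega$, from Theorem~\ref{thm:bdry} on
$\partial\Omega$, and from $u=g$ elsewhere. So $u$ has a continuous
representative.

For (b) and (c), fix $r<\min\{r_0,\dist(\Omega,\partial\Omega')\}$. With
$a=g(x_0)$, the quantity $\|u-a\|_{B_r(x_0)}+\Tail(u-a;B_r(x_0))$ is bounded
uniformly in $x_0\in\overline\Omega$. Hence Theorem~\ref{thm:bdry} with $d=0$ gives
\eqref{hol}. The rest of (b) follows from Theorem~\ref{thm:int} and from $u=g$
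outside $\overline\Omega$.

In case (c), $\omega(t)$ is bounded by a fixed multiple of a positive power of
$t$, uniformly in $x_0\in\overline\Omega$. Applying Theorem~\ref{thm:int} when
$d\ge r$ and Theorem~\ref{thm:bdry} when $d<r$, we get \eqref{hol} for all
$x_0\in\overline\Omega$, with uniform constants. At pairs of points outside
$\overline\Omega$ we have $u=g$.
\end{proof}

We close by showing that the hypotheses of (b) do not imply the conclusion of (c).

\begin{example}\label{ex}
Let $n\ge2$, $p=2$, $K=|x-y|^{-n-2s}$, $\Omega=B_1(0)$ and $\Omega'=B_2(0)$. The
function $\Gamma(x)=(1+|x|^2)^{s-n/2}$ has finite Gagliardo seminorm on $\R^n$, and
$(-\Delta)^s\Gamma$ is a positive multiple of $\Gamma^{(n+2s)/(n-2s)}$, see
\cite{Lie83}. For $j\ge1$ put
\[
x_j=(1-4^{-j})e_1,\qquad\Gamma_j(x)=\Gamma\big(2^{j^2}(x-x_j)\big),\qquad
u=\sum_{j\ge1}8^{-j}\Gamma_j .
\]
The series converges uniformly and in the seminorm. Hence $\E(u,\varphi)\ge0$ for
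all nonnegative $\varphi\in X$. Since $|\nabla\Gamma_j(x)|\le c/|x-x_j|$ and
$x_j\to e_1$, the obstacle $h:=u$ is locally Lipschitz in $\Omega$.

Let $\zeta_j:\R^n\to[0,1]$ have Lipschitz constant $2\cdot4^j$, be equal to $1$ in
$B_{4^{-j}/2}(x_j)$, and vanish outside $B_{4^{-j}}(x_j)\subset\Omega$. Then
$\max\{\Gamma_j,\zeta_j\}$ has Lipschitz constant at most $c\,4^j$. So
\[
g:=\sum_{j\ge1}8^{-j}\max\{\Gamma_j,\zeta_j\}
\]
is bounded and Lipschitz in $\R^n$, with $g\ge h$ in $\Omega$ and $g=u$ outside
$\Omega$. The hypotheses of (b) hold, and $u$ is the solution, because $v-u\ge0$
for every $v\in\K$.

Now let $y_j=x_j+2^{-j^2}e_2$. We have $|y_j-x_i|\ge|x_j-x_i|$, and therefore
$\Gamma_i(x_j)\ge\Gamma_i(y_j)$, for all $i$. Keeping only the term $i=j$, we find
\[
u(x_j)-u(y_j)\ge(1-2^{s-n/2})\,8^{-j},\qquad\text{while}\qquad
|x_j-y_j|=2^{-j^2}.
\]
Thus there is no neighbourhood of $e_1$ in which $u$ is H\"older continuous, with
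any exponent.
\end{example}

\end{document}
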